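# Locking, Subdiffusion, and Lévy Walks in Systems with Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recently, Albers *et al.* [Phys. Rev. E **112**, L042201 (2025); arXiv:2609.38505] argued from simulations and reduced models that nonhyperbolic fixed points cause subdiffusion in scalar delay equations, with constant as well as modulated delay. Here we treat both cases rigorously and find that they differ. For constant delay, the proposed mechanism fails asymptotically: every solution that spends almost all of its time near the fixed points has a displacement of at most logarithmic order. For a class of strongly modulated delays and expanding nonlinearities, we prove that the delay equation has the statistics of a one-dimensional map, up to times that are exponentially long in the large-delay parameter. For explicit nonlinearities this yields, with exact prefactors, subdiffusion with any exponent in $(0,1)$ and Lévy walks with any exponent in $(1,2]$. In the subdiffusive case, weak chaos and weak ergodicity breaking follow on the same time scales.

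## I. INTRODUCTION

Deterministic diffusion is called anomalous if the mean-squared displacement (MSD) grows as $t^\alpha$ with $\alpha\neq1$. In one-dimensional maps, marginally unstable fixed points produce subdiffusion [1], and marginal points that move from cell to cell produce Lévy walks [2,3]. Much less is known for delay differential equations (DDEs). Rigorous work on their chaotic dynamics establishes the existence of wandering or chaotic solutions [4,5], which does not determine how an ensemble spreads.

Albers *et al.* [6,7] reported subdiffusion, weak chaos, and weak ergodicity breaking in a DDE with nonhyperbolic fixed points. For constant delay, they derived heavy-tailed residence times from center manifold theory. Assuming successive phases to be independent, they predicted $\alpha=1/2$ beyond a crossover time. For modulated delay, they combined simulations with the theory of laminar chaos [8] and with fitted models. They left the existence of Lévy walks open.

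The present work goes beyond these results in two ways. First, we prove that the independence assumption is false for constant delay, in the very equation of Refs. [6,7], and that trapping cannot produce the predicted asymptotics. The reason is a contraction transverse to the flow. Its consequences are known for finite-dimensional flows with hyperbolic equilibria [9,10], whereas we have to treat a nonhyperbolic equilibrium in function space. Second, for modulated delay we give what is, to our knowledge, the first proof of anomalous diffusion in a DDE with a smooth delay. It holds on exponentially long time scales and includes Lévy walks.

Section II defines the system, and Sec. III treats constant delay. The results for modulated delay are stated in Sec. IV. Their proof requires control of the bursts (Sec. V), a comparison with an iterated map (Sec. VI), and exactly solvable stochastic models (Sec. VII). Section VIII summarizes the results and their limits.

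## II. DELAY SYSTEM

We study the class of equations considered in Refs. [6,7],

$$\frac1\Theta\dot x(t)=-x(t)+f\big(x[R(t)]\big),\qquad R(t)=t-\tau(t),\tag{1}$$

with $\Theta>0$ and continuous initial functions. The nonlinearity has Lipschitz constant $L$ and the symmetries

$$f(-x)=-f(x),\qquad f(x+1)=f(x)+1.\tag{2}$$

Thus $g(x)=f(x)-x$ is bounded. We call the integers *marginal fixed points* if

$$y\,g(y)>0\ \text{ for small }y\ne0,\qquad \operatorname{Lip}\big(g|_{[-\rho,\rho]}\big)\to0\quad(\rho\to0).\tag{3}$$

The double-sine nonlinearity $x-\mu[\sin2\pi x+\frac12\sin4\pi x]$ of Refs. [6,7] satisfies Eqs. (2) and (3) for every $\mu>0$, after shifting $x$ by $1/2$.

Throughout, $\|\cdot\|$ is the maximum norm and $C$ denotes constants that may change from line to line. They may depend on $\Theta$ in Sec. III only.

## III. CONSTANT DELAY: LOCKING

Let $R(t)=t-1$, and denote the state by $X_t(s)=x(t+s)$, $-1\le s\le0$. In the picture of Refs. [6,7], the mean residence time diverges, so that typical solutions are *trapped* in the sense that

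$$\lim_{t\to\infty}\frac1t\int_0^t\operatorname{dist}\big(x(s),\mathbb Z\big)\,ds=0.\tag{4}$$

We call a solution *locked* if either $|x(t)|=O(\ln t)$ or $\liminf_{t\to\infty}|x(t)|/t>0$.

**Theorem 1.** *Let $f$ satisfy Eqs. (2) and (3), and let $\Theta>0$ be arbitrary.*

*(a) Every trapped solution obeys $|x(t)|=O(\ln t)$.*

*(b) There is a constant $K$ such that a solution is locked whenever two of its consecutive laminar phases, separated by a time $\Delta$, both last at least $K(1+\Delta)$.*

Laminar phases are long stays near a fixed point and are defined precisely below. We now give the proof.

### A. Passages near a fixed point

The projection onto the center subspace is [7]

$$\ell(\phi)=\frac1{1+\Theta}\Big[\phi(0)+\Theta\int_{-1}^0\phi(s)\,ds\Big].$$

The characteristic equation $z/\Theta=-1+e^{-z}$ has the simple root $0$, and all other roots satisfy $\operatorname{Re}z<-2\sigma$ for some $\sigma>0$. A solution of $\dot v=\Theta[-v(t)+v(t-1)+h(t)]$ with states $V_t$ therefore obeys

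$$\begin{aligned}\frac{d}{dt}\ell(V_t)&=\frac{\Theta}{1+\Theta}h(t),\\ \|V_t-\ell(V_t)\|&\le Ce^{-2\sigma t}\|V_0\|+C\int_0^te^{-2\sigma(t-u)}|h(u)|\,du.\end{aligned}\tag{5}$$

The identity follows by differentiation. The inequality is the standard estimate on the stable subspace [11, Chap. 7].

Let two solutions stay in the ball $\|X\|\le4\rho$ during $[0,T]$. Their difference satisfies Eq. (5) with $|h(t)|\le\eta\|V_t\|$, where $\eta\to0$ as $\rho\to0$. For small $\rho$ we obtain

$$\|V_t\|\le Ce^{\sigma t/10}\|V_0\|,\tag{6}$$

$$\|V_T\|\le Ce^{-\sigma T}\|V_0\|\qquad\text{if }\ell(V_T)=0.\tag{7}$$

Equation (6) follows from Gronwall's inequality. Equation (7) is a squeezing property of the kind used for inertial manifolds [12]. To prove it, put $M=\max_{t\le T}e^{\sigma t}\|V_t\|$. Integrating backward from $T$ gives $|\ell(V_t)|\le\eta Me^{-\sigma t}/\sigma$. Equation (5) then gives $M\le C\|V_0\|+C\eta M$, and the last term can be absorbed.

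For a single solution in the ball, $h(t)=g(x(t-1))$ and $|h|\le4\eta\rho$. Hence, for small $\rho$, there are $T_0>0$ and $0<c_0\le\rho/10$ such that for $t\ge T_0$

$$\|X_t-\ell\|\le\frac\rho{10},\qquad|\dot\ell|\le\frac\rho{10},\qquad\frac{d|\ell|}{dt}\ge c_0\ \text{ if }|\ell|\ge\frac\rho2,\tag{8}$$

where $\ell=\ell(X_t)$. The last inequality holds because $x(t-1)$ then has the sign of $\ell$ and modulus at least $0.4\rho$. We fix such a $\rho<1/10$.

A *passage* of radius $k\rho$, $k\in\{2,3,4\}$, is a time interval of length $T\ge T_0+2$ on which $\|X_t-m\|\le k\rho$ for an integer $m$, and at whose end $\ell(X_t)=m\pm\rho$. We set $T=\infty$ if the solution never leaves the ball. Taking $m=0$ and starting at time $0$, Eq. (8) has three consequences:

- During a passage, $|\ell|\le\rho-c_0$ on $[T_0,T-1]$.
- If $T<\infty$, then on $[T-1,T+1]$ we have $\|X_t\|\le2\rho$, and $|\ell|$ grows at a rate of at least $c_0$.
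- A solution that has spent the time $T_0$ in the ball and has $|\ell|<\rho$ stays within the radius $2\rho$ until $|\ell|=\rho$.

Arbitrarily long finite passages exist. Indeed, a solution starting from a small constant $y>0$ stays at or above $y$ while in the ball, so $\ell$ grows at a rate bounded away from zero. By Eq. (6), the duration diverges as $y\to0$.

We use the symmetries (2) to normalize each exit state to $m=0$ and $\ell=+\rho$. Applying Eq. (7) to the last $T$ time units of two passages shows that their exit states differ by at most $Ce^{-\sigma T}$. These states therefore have a limit $E$, and every passage of finite duration $T$ satisfies

$$\|\text{exit state}-E\|\le Ce^{-\sigma T}.\tag{9}$$

All long passages thus end in almost the same state, whatever happened before. We call the solution starting at $E$ the *separatrix*.

**Lemma 1.** *There is a $T_*$ with the following property. Let $X$ begin at time $0$ a passage of radius $k\rho$, $k\in\{2,3\}$, and duration $T\ge T_*-1$. Let $\tilde X$ be another solution and $\delta=\|\tilde X_0-X_0\|$.*

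*(i) If $T<\infty$ and $\delta\le e^{-\sigma T/5}$, then $\tilde X$ begins a passage of radius $(k+1)\rho$ and duration $\tilde T\in[T-1,T+1]$. It exits on the same side, and $\|\tilde X_{\tilde T}-X_T\|\le\delta e^{-\sigma(T+1)/2}$.*

*(ii) If $T_*-1\le T'\le T$ and $\delta\le e^{-\sigma T'/5}$, then $\tilde X$ begins a passage of radius $(k+1)\rho$ and duration at least $T'-1$.*

*Proof.* (i) By Eq. (6), $\tilde X$ stays within $d=C\delta e^{\sigma T/10}$ of $X$ on $[0,T+1]$, and $d$ is small if $T_*$ is large. Hence $\ell(\tilde X_{\tilde T})=\ell(X_T)$ for some $\tilde T$ with $|\tilde T-T|\le d/c_0\le1$.

Since the DDE is autonomous, we may compare $X_t$ with the shifted solution $\tilde X_{t+\tilde T-T}$ on $[2,T]$. Their distance at $t=2$ is at most $Cd$, because $\dot x$ is bounded in the ball. Equation (7) bounds their final distance by $C\delta e^{-9\sigma T/10}$, which suffices for large $T_*$.

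(ii) On $[0,T']$ the distance is at most $Ce^{-\sigma T'/10}<c_0$. Thus $|\ell(\tilde X_t)|<\rho$ on $[T_0,T'-1]$, and the third consequence of Eq. (8) applies. ∎

### B. Successive laminar phases

A *laminar phase* is a passage of radius $2\rho$ and duration at least $T_*$ that cannot be extended backward in time. Let $T_i$ be the durations of the laminar phases of a solution, and let $\Delta_i$ be the time between phases $i$ and $i+1$. Anywhere in phase space, distances grow at most as $e^{\Lambda t}$ with $\Lambda=\Theta L$.

**Lemma 2.** *There is a $D_0\ge T_*$ such that a solution is locked if, for some $D\ge D_0$ and $j<m$, one has $T_j,T_m\ge D$, $T_i\le D$ for $j<i<m$, and*

$$\Lambda\sum_{i=j}^k\Delta_i-\frac\sigma2\sum_{i=j+1}^kT_i\le\frac{\sigma D}{10}\qquad(j\le k<m).\tag{10}$$

*If the solution is also trapped, then $|x(t)|=O(\ln t)$.*

*Proof.* We first let the separatrix follow the given solution from the end of phase $j$, resetting both clocks at each exit. By Eq. (9), the initial distance is at most $Ce^{-\sigma D}$. Induction with Lemma 1(i) and Eq. (10) bounds the distance at the start of each phase $j+1,\dots,m$ by $Ce^{-9\sigma D/10}\le e^{-\sigma D/5}$.

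The separatrix therefore performs the intermediate passages with radius $3\rho$, with the same intervals $\Delta_i$, and with durations within $1$ of $T_i$. By Lemma 1(ii), it then begins a passage of some duration $T_\infty\in[D-1,\infty]$.

Now we take the separatrix as the reference. Consider the end of any passage of $x$ with duration $T\ge D-2$. The same induction shows that $x$, suitably normalized, follows the separatrix. At the start of each passage their distance is at most

$$Ce^{-\sigma T+\sigma D/10}\le e^{-\sigma(2T+1)/5}.$$

After a bounded time and a bounded displacement, $x$ begins the passage corresponding to $T_\infty$. Lemma 1 gives two possibilities for its duration $T^+$:

- If $T_\infty>2T+1$, then $T^+\ge2T$.
- If $T_\infty\le2T+1$, then $|T^+-T_\infty|\le1$, and $x$ exits on the same side as the separatrix.

In both cases $T^+\ge D-2$, so this cycle repeats. If one of the durations is infinite, $x$ is bounded. Suppose that all are finite.

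If $T_\infty=\infty$, the durations at least double in each cycle. Only $O(\ln t)$ cycles occur up to time $t$, and $|x(t)|=O(\ln t)$.

If $T_\infty<\infty$, the second possibility eventually holds forever. The cycles then have bounded duration, and each changes the normalization by the same symmetry $y\mapsto n\pm y$. For a reflection or the identity, $x$ is bounded. For a nonzero translation, it moves ballistically. In either case exits recur at bounded intervals, which is incompatible with Eq. (4). ∎

Theorem 1(b) is the case $m=j+1$, with $K=\max(D_0,10\Lambda/\sigma)$.

For part (a), we apply Eq. (5) with the bounded function $h(t)=g(x(t-1))$. It shows that $x(t)-x(t-1)$, and hence $\dot x$, is bounded. Fix $H\ge D_0$. By Eq. (4) and the bound on $\dot x$, the times $t$ for which $x$ stays within $\rho/2$ of an integer throughout $[t-H-1,t]$ have density one. Each such time lies in a laminar phase of duration at least $H$.

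If some phase is infinite, $x$ is bounded. Otherwise the $T_i$ are unbounded, since $H$ was arbitrary, and

$$A_k=\sum_{i=1}^k\Big[\Lambda\Delta_i-\frac\sigma{10}T_i\,\mathbf 1(T_i\ge H)\Big]\to-\infty .$$

As in Pliss's lemma [13], let $j-1\ge0$ be the last index at which $A_k$ is maximal. Then $A_k<A_{j-1}$ for all $k\ge j$. This forces $T_j\ge H$ and gives Eq. (10) with $D=T_j$. We take $m>j$ to be the first index with $T_m\ge D$, and Lemma 2 completes the proof. ∎

### C. Consequences

The stochastic model of Ref. [7] predicts that almost every solution is trapped and that $x(t)$ is typically of order $t^{1/4}$. By Theorem 1(a), no ensemble of solutions of the constant-delay equation has both properties. The center manifold calculation of Ref. [7] remains valid for a single passage. What fails is the independence of successive phases, as Eq. (9) shows.

Part (b) suggests when the failure sets in. In the model, its condition is met with a probability of order at least $1/(K\langle\Delta\rangle)$ per cycle, and hence within a time of order $(K\langle\Delta\rangle)^2$. Apart from $K$, which we have not evaluated, this is the scale $\langle\Delta\rangle^2/\pi$ at which Ref. [7] expects subdiffusion to begin. This estimate is heuristic. Simulations need not show locking, because the distances in Eq. (9) quickly fall below discretization and rounding errors.

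## IV. MODULATED DELAY: ANOMALOUS BEHAVIOR

The time shift used in Lemma 1 is not available for a modulated delay. Let $R(t)=r(t)-1$, where $r$ is continuously differentiable, $r'>0$, and $r(t+1)=r(t)+1$. We assume that the only fixed points of $r$ in $[0,1)$ are $0$ and $t^*$, and that

$$L\,r'(t^*)<1,\qquad r'(0)>L.\tag{11}$$

The first inequality is a uniform version of the condition for laminar chaos [8]. The second will stabilize the bursts between the plateaus. An analytic example is

$$\tau(t)=1-\frac1\pi\arctan\frac{B\sin2\pi t}{1-B\cos2\pi t},\qquad\frac{L-1}{L+1}<B<1.\tag{12}$$

Here $t^*=1/2$ and $r'(0)=1/r'(t^*)=(1+B)/(1-B)$. The first harmonic of this delay is the sinusoid of Ref. [7] with amplitude $A=2B$.

Choose $\lambda<1$ and $0<s_0<t^*<s_2<1$ such that $Lr'\le\lambda$ on $[s_0,s_2]$ and $r'(0)>L/\lambda$. Put

$$I=[r(s_0),s_2],\qquad c=r(s_0)-s_0>0.$$

Then $r$ maps $[s_0,s_2]$ into $I$. We write $x_n(s)=x(n+s)$, $0\le s\le1$, for the solution segments and $p_n=x_n(t^*)$ for the plateau heights.

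The initial functions are $x_0=q+\psi$, with $q$ uniformly distributed on $[-\frac12,\frac12]$. Here $\psi$ is any continuous function with $\|\psi\|\le1$, $\psi(t^*)=0$, and Lipschitz constant at most $e^{-c\Theta}$ on $I$. Constant initial functions are included.

We assume that $f$ is an *expanding Markov map* in the following sense. There is a closed 1-periodic set $S$ containing $\frac12$ with $f(S)\subset S$. On each component of $\mathbb R\setminus S$, which we call a *gap*, $f$ is twice differentiable with $|f'|\ge1$ and $|f''|\le C$. Finally, for some $0<\kappa\le1$,

$$\operatorname{Prob}\big[\operatorname{dist}(f^k(q),S)\le\delta\big]\le C(k+1)\delta^\kappa\qquad(k\ge0,\ \delta>0).\tag{13}$$

Marginal points are allowed. The *itinerary* of a sequence of points is the sequence of gaps containing them, with an extra symbol for points of $S$.

**Theorem 2.** *For all sufficiently large $\Theta$ and all $N\ge1$, the probabilities of any set of itineraries under $(p_0,\dots,p_N)$ and under $(q,f(q),\dots,f^N(q))$ differ by at most*

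$$CN^3\,\Theta\,e^{-\kappa c\Theta}.\tag{14}$$

In Sec. VII we construct two explicit families $f_\gamma$ and $F_\gamma$ of such maps, with $\kappa=\gamma/(1+\gamma)$, which give the following result.

**Theorem 3.** *For these nonlinearities and any delay as above, the solutions of Eq. (1) satisfy*

$$\langle(p_n-p_0)^2\rangle\simeq\begin{cases}\dfrac{2\sin\pi\gamma}{3\pi\gamma}\,n^\gamma,&f_\gamma,\ \ 0<\gamma<1,\\[2ex]\dfrac{2\,n^{3-\gamma}}{(2-\gamma)(3-\gamma)\zeta(\gamma)},&F_\gamma,\ \ 1<\gamma<2,\\[2ex](1-\gamma)\,n^2,&F_\gamma,\ \ 0<\gamma<1,\end{cases}\tag{15}$$

*where $\zeta$ is the Riemann zeta function. The ratio of the two sides tends to one as $n\to\infty$, uniformly in all $\Theta$ with $n\le e^{\kappa c\Theta/7}$.*

We begin the proof with the plateaus. Put $\varepsilon=N\Theta e^{-c\Theta}$. We may assume that $N^2\varepsilon$ is small, since otherwise the bound (14) is trivial. The method of steps reads

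$$x_{n+1}(s)=e^{-\Theta s}x_n(1)+\int_0^s\Theta e^{-\Theta(s-u)}f\big(x_n[r(u)]\big)\,du.\tag{16}$$

It implies $\|x_{n+1}\|\le\|x_n\|+\sup|g|$, and thus $|\dot x_n|\le C\Theta N$ for $1\le n\le N$. Differentiating the DDE gives, for $s\in I$,

$$\dot x_{n+1}(s)=e^{-\Theta(s-s_0)}\dot x_{n+1}(s_0)+\int_{s_0}^s\Theta e^{-\Theta(s-u)}\frac{d}{du}f\big(x_n[r(u)]\big)\,du.$$

The Lipschitz constants $l_n$ of $x_n$ on $I$ therefore obey $l_{n+1}\le\lambda l_n+C\varepsilon$, so that $l_n\le C\varepsilon$. Since $\dot x_{n+1}(t^*)=\Theta[f(p_n)-p_{n+1}]$, we obtain, up to the $N$th segment,

$$\sup_I|x_n-p_n|\le C_1\varepsilon,\qquad|p_{n+1}-f(p_n)|\le C_1\varepsilon.\tag{17}$$

Equation (17) requires neither the Markov property nor the second inequality in Eq. (11). It therefore also holds for the system of Ref. [7] with $\mu=0.9$, where $L=4\pi\mu-1$, provided that $0.904<A<1$. The splitting of the return map observed there is thus exponentially small in $\Theta$.

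Equation (17) alone does not determine the statistics, because small corrections that depend on the state can steer a chaotic orbit. We must also control how the corrections depend on the initial function.

## V. GROWTH OF PERTURBATIONS AND BURST DYNAMICS

Put $\delta=3C_1\varepsilon$. We call $q$ *regular before $n$* if $\operatorname{dist}(p_k,S)>\delta$ for all $k<n$. Fix such a $q$, with $n\le N$. Consider a second solution with $\tilde x_0-x_0=d\,w_0$, where $\|w_0\|\le1$, and define

$$w_k=\frac{\tilde x_k-x_k}{d\,P_k},\qquad P_k=\prod_{i<k}f'(p_i).$$

We show that, for sufficiently small $|d|$ and all $k\le n$,

$$\|w_k\|\le C\Theta,\qquad\text{and}\qquad\sup_I|w_k-1|\le Ck\varepsilon\ \text{ if }w_0\equiv1.\tag{18}$$

Equation (16) gives

$$w_{k+1}(s)=\frac{e^{-\Theta s}w_k(1)}{f'(p_k)}+\int_0^s\Theta e^{-\Theta(s-u)}\chi_k(u)\,w_k[r(u)]\,du,\tag{19}$$

where $\chi_k$ is a difference quotient of $f$ divided by $f'(p_k)$. Since $|f'|\ge1$, we have $|\chi_k|\le L$. By Eq. (17), both solutions lie within $2C_1\varepsilon$ of $p_k$ on $I$, and hence in the same gap. Thus $|\chi_k-1|\le C\varepsilon$ on $[s_0,s_2]$.

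Inside a burst, a perturbation can be amplified by $L$, but its width is compressed by $r'(0)>L$. This suggests a weighted integral norm. Let $W=e^{\beta\varphi}$ with $\varphi(s)=\min\{s/t^*,(1-s)/(1-t^*)\}$. For large $\beta$,

$$L\,W(u)\le\lambda\,r'(u)\,W[r(u)]\qquad\text{whenever }r(u)\notin I.\tag{20}$$

Near $u=0$ and $u=1$, this holds because $r'>L/\lambda$ and $\varphi[r(u)]\ge\varphi(u)$. The remaining $u$ are bounded away from the fixed points of $r$, so $\varphi[r(u)]-\varphi(u)$ has a positive lower bound there.

Let $b$ be the Lipschitz constant of $\ln W$, and put $\omega=\Theta/(\Theta-b)$ and $\nu=\lambda^{-1/2}$. Since $W(0)=W(1)=1$,

$$\int_0^1W(s)e^{-\Theta s}ds\le\frac\omega\Theta,\qquad\int_u^1\Theta e^{-\Theta(s-u)}W(s)\,ds+\nu e^{-\Theta(1-u)}\le\nu\omega W(u).$$

Define

$$M_k=\int_0^1W|w_k|\,ds+\frac\nu\Theta|w_k(1)|.$$

Suppose that $\sup_I|w_i|\le2$ for all $i\le k$. We insert Eq. (19), exchange the integrations, and use Eq. (20) with the substitution $s=r(u)$. The part with $r(u)\in I$ contributes at most a constant, and we find

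$$M_{i+1}\le\frac{\omega+\nu e^{-\Theta}}\Theta|w_i(1)|+\nu\omega\lambda\int_0^1W|w_i|\,ds+C.$$

For large $\Theta$, the right-hand side is at most $\frac12(1+\sqrt\lambda)M_i+C$. Hence $M_i\le C$ for $i\le k+1$, and Eq. (19) yields $\|w_{k+1}\|\le C\Theta$.

We now restart the integration in Eq. (19) at $s_0$. On $I$, the boundary term is at most $C\Theta e^{-c\Theta}\le C\varepsilon$. The integral samples $w_k$ only on $I$, with a positive kernel whose total weight lies between $1-e^{-c\Theta}$ and $1$. For $z\in\{0,1\}$, it follows that

$$\sup_I|w_{k+1}-z|\le\sup_I|w_k-z|+C\varepsilon.$$

With $z=0$ we get $\sup_I|w_{k+1}|\le1+CN\varepsilon\le2$, which closes the induction. With $z=1$ we get the second part of Eq. (18).

## VI. ITERATED MAP

Fix gaps $J_0,\dots,J_{n-1}$ with $1\le n\le N$. Let $Q$ be the set of $q$ that are regular before $n$ and have $p_k\in J_k$ for $k<n$. The function $p_n(q)$ is Lipschitz continuous, and Eq. (18) gives, almost everywhere on $Q$,

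$$\frac{dp_n}{dq}=P_n\,[1+O(N\varepsilon)].\tag{21}$$

By induction on $n$, the set $Q$ is an interval on which $p_n$ is strictly monotone. Indeed, $p_0=q$, the sign of $P_n$ is constant on $Q$, and the next step restricts $p_n$ to an interval.

To each $q\in Q$ we assign an exact orbit of the map by pulling back its last point,

$$q_n=p_n,\qquad q_k=(f|_{J_k})^{-1}(q_{k+1}).$$

This is well defined for the following reason. Because $|f'|\ge1$, the point $f(p_k)$ is farther than $\delta$ from the ends of $f(J_k)$. Hence $p_{k+1}\in f(J_k)$ by Eq. (17). The ends of $f(J_k)$ belong to $S$, so for $k<n-1$ the whole gap $J_{k+1}$ lies in $f(J_k)$.

The inverse branches do not expand distances, and therefore $|q_k-p_k|\le C_1N\varepsilon$. The bound on $f''$ gives $P_n/(f^n)'(q_0)=1+O(N^2\varepsilon)$. Together with Eq. (21), this shows that $q\mapsto q_0$ is an injective Lipschitz map with derivative $1+O(N^2\varepsilon)$. For every Borel set $Y$, a change of variables yields

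$$\operatorname{Prob}[q\in Q,\ p_n\in Y]\le(1+CN^2\varepsilon)\operatorname{Prob}\big[f^k(q)\in J_k\ (k<n),\ f^n(q)\in Y\big].\tag{22}$$

First, take $Y$ to be the closed $\delta$-neighborhood of $S$, and sum over all itineraries and all $n\le N$. By Eq. (13), which also covers $n=0$, the probability that $q$ is not regular before $N+1$ is at most $CN^2\varepsilon^\kappa$.

Next, take $n=N$ and let $Y$ be a gap. Summation shows that the probability of any set of itineraries for the DDE exceeds that for the map by at most $CN^2\varepsilon^\kappa$. Passing to complements gives the opposite inequality. Since $\varepsilon^\kappa\le N\Theta e^{-\kappa c\Theta}$, Theorem 2 follows. ∎

## VII. STOCHASTIC MODELS

We now construct continuous nonlinearities whose itineraries are exact renewal processes. The marginal branch is the piecewise linear one of Gaspard and Wang [14], which was applied to diffusion in Ref. [15].

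### A. Continuous-time random walk

For $0<\gamma<2$, let $a_k=\frac12(1+k)^{-\gamma}$. Set $f_\gamma(0)=0$ and $f_\gamma(a_k)=a_{k-1}$ for $k\ge1$, with linear interpolation. On $[a_1,\frac12]$, let $f_\gamma$ run through the values

$$\tfrac12\to\tfrac32\to-\tfrac32\to\tfrac12$$

with constant absolute slope. Extend it by Eq. (2).

The slopes on $(0,a_1)$ lie between $1$ and $2^{1+\gamma}$ and tend to $1$ at the origin. Thus Eq. (3) holds, and Theorem 1 applies to this nonlinearity as well. For $\gamma=\frac12$ we have $f_\gamma(y)-y\simeq2y^3$, which is the cubic behavior of Refs. [6,7].

Let $S$ consist of the integers and all break points, including the half-integers. Then $f_\gamma(S)\subset S$.

For $k\ge1$, the interval $(a_{k+1},a_k)$ is mapped linearly onto $(a_k,a_{k-1})$. The outer interval $(a_1,a_0)$ covers each of the unit cells centered at $-1$, $0$, and $1$ exactly twice. A uniformly distributed point therefore waits for a time $T$ with

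$$\operatorname{Prob}[T>k]=(1+k)^{-\gamma}.\tag{23}$$

It then jumps by $-1$, $0$, or $1$ cells with equal probability and is again uniformly distributed in its cell, independently of the past. The cell index $m_n$ is exactly a continuous-time random walk with integer waiting times.

To verify Eq. (13), we decompose according to the last renewal time. Each of the $k+1$ possibilities contributes at most $1$ to the density of $f_\gamma^k(q)$ modulo one, because the marginal branch is injective and expanding. Moreover, for any $j\ge1$, the $\delta$-neighborhood of $S$ has measure at most $C(j\delta+j^{-\gamma})$ per cell. Choosing $j\approx\delta^{-1/(1+\gamma)}$ gives $\kappa=\gamma/(1+\gamma)$.

For $\gamma<1$, the mean number of renewals is $U_n\simeq n^\gamma\sin(\pi\gamma)/(\pi\gamma)$ [16]. Since $\langle m_n^2\rangle=\frac23U_n$, the map obeys the first line of Eq. (15).

### B. Lévy walk

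Define $F_\gamma(0)=0$, $F_\gamma(\frac12)=\frac12$, and

$$F_\gamma\big(\tfrac14+\tfrac y2\big)=\tfrac54+\tfrac12f_\gamma(y)\qquad(|y|\le a_1).\tag{24}$$

Interpolate linearly on the two remaining pieces of $[0,\frac12]$, and extend by Eq. (2). The marginal points $\pm\frac14$ now move by $\pm1$ in each step. Modulo one, $S$ consists of $\pm\frac14$ and all points $\pm\frac14\pm\frac12a_k$.

Assign the direction $v=+1$ to the half-cells $[m,m+\frac12]$ and $v=-1$ to the others. A point that is uniformly distributed in a half-cell advances by $v$ cells per step for $T-1$ steps, with $T$ distributed as in Eq. (23). It is then in the rear ($\xi=-1$) or the front ($\xi=+1$) outer piece, with equal probability.

For the half-cell $[0,\frac12]$, these pieces are mapped linearly onto $[0,1]$ and $[\frac12,\frac32]$. In the last step of the flight, the point thus lands uniformly in a half-cell of random direction $v'$. The center of the occupied half-cell moves by $\frac v2[1+\xi\,\mathbf 1(v'=v)]$. All durations and all signs $v_j,\xi_j$ are independent, and Eq. (13) follows as before.

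The motion of the center differs from that of an ideal Lévy walk of unit speed by

$$\tfrac12\sum_jv_j-\tfrac12\sum_jv_j\xi_j\,\mathbf 1(v_{j+1}=v_j),$$

where $j$ runs over the completed flights. Given the durations, each sum has at most $n$ orthogonal terms. The difference thus has a root mean square of at most $\sqrt n$, which is negligible for $\alpha>1$.

Let $u_k$ be the probability that a flight starts at time $k$. The MSD of the ideal walk is

$$\sum_{k<n}u_k\,\big\langle\min(T,n-k)^2\big\rangle,\qquad\big\langle\min(T,j)^2\big\rangle\simeq\frac{2j^{2-\gamma}}{2-\gamma}.\tag{25}$$

For $1<\gamma<2$, the renewal theorem gives $u_k\to1/\langle T\rangle=1/\zeta(\gamma)$, and summation yields the second line of Eq. (15).

For $\gamma<1$, we have $\sum_ku_kz^k\simeq(1-z)^{-\gamma}/\Gamma(1-\gamma)$ as $z\uparrow1$. The generating function of the monotone sequence in Eq. (25) is then asymptotic to $2(1-\gamma)(1-z)^{-3}$. Karamata's Tauberian theorem [16] yields the third line.

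### C. Transfer to the delay equation

The cell and half-cell indices are functions of the itinerary, and their positions are bounded by $Cn$ for both the map and the DDE. By Theorem 2, their second moments in the two systems differ by at most

$$Cn^5\Theta e^{-\kappa c\Theta}\le Cn^{-1}\Theta e^{-\kappa c\Theta/7}\qquad(n\le e^{\kappa c\Theta/7}).\tag{26}$$

Replacing the cell position by $p_n-p_0$ changes the root mean square by at most a constant. This proves Theorem 3. ∎

The other two phenomena of Refs. [6,7] follow in the same time window for $f_\gamma$ with $\gamma<1$. For the random walk, $\langle(m_{k+j}-m_k)^2\rangle=\frac23(U_{k+j}-U_k)$. Summing over $k$ and using Eq. (26), we obtain for the DDE

$$\Big\langle\frac1{n-j}\sum_{k=0}^{n-j-1}(m_{k+j}-m_k)^2\Big\rangle\simeq\frac{2\sin\pi\gamma}{3\pi\gamma}\,\frac{j}{n^{1-\gamma}}\qquad(1\le j\ll n).\tag{27}$$

The time-averaged squared displacement is linear in the lag $j$, although the ensemble average is sublinear. This is the signature of weak ergodicity breaking [17].

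Finally, a complete or incomplete waiting period of $k$ steps contributes a factor of at most $C(k+1)^{1+\gamma}$ to $|P_n|$. Hence $\ln|P_n|=O(n^\gamma\ln n)$ in probability. By Eq. (18), the largest amplification of an infinitesimal perturbation lies between $|P_n|/2$ and $C\Theta|P_n|$. The maximal finite-time Lyapunov exponent of the DDE therefore tends to zero in probability for $\ln\Theta\ll n\le e^{\kappa c\Theta/7}$, which is weak chaos.

## VIII. SUMMARY AND CONCLUSION

Nonhyperbolic fixed points alone do not determine the long-time transport in a delay system. For constant delay, all long laminar phases end in nearly the same state, and a trapped solution moves at most logarithmically far. This holds for all $\Theta$ and $\mu$ in the double-sine equation and rules out the asymptotic renewal picture of Refs. [6,7].

For a modulated delay satisfying Eq. (11), the DDE inherits the path statistics of an expanding Markov map with an exponentially small error. This gives every anomalous exponent $0<\alpha\le2$ without fitted parameters, and it realizes the Lévy walks proposed in Ref. [7].

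The results for modulated delay have two limits. They hold for exponentially long times, and we do not claim them for $t\to\infty$ at fixed $\Theta$. In addition, Theorems 2 and 3 exclude the critical points of the double-sine map, and our examples require a steeper $r'(0)$ than a sinusoid with $A<1$ provides. For that system we have proved only Eq. (17). Its statistics, in the presence of the chaotic bursts found in Ref. [7], remains an open problem.
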